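\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\defo}[1]{\textbf{#1}}
\newcommand{\WUSF}{\mathsf{WUSF}}
\newcommand{\sA}{\mathscr A}
\newcommand{\sF}{\mathscr F}

\title{Funnels and the Ends of Wired Uniform Spanning Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hutchcroft's theorem that all trees of the wired uniform spanning forest have one end in a transient reversible random network whose root has integrable inverse conductance. A change to the last step gives the same conclusion for every transient unimodular network.

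The proof needs neither cycle-breaking dynamics nor random interlacements. It rests on a bound that can be read off from the definition of the forest: whatever happens outside a finite connected set, the oriented forest drains that set through a single vertex with probability bounded below.
\end{abstract}

\maketitle

\section{Introduction}

The \defo{wired uniform spanning forest} ($\WUSF$) of an infinite graph is what one sees locally in a uniform spanning tree of a large finite piece of the graph whose exterior has been glued to a point. It originates in Pemantle's work \cite{Pem} on $\Z^d$, and its general theory is due to Benjamini, Lyons, Peres and Schramm \cite{BLPS}. All of its trees are infinite, and one would like to know in how many ways they reach infinity. An infinite, locally finite tree is \defo{one-ended} if it contains no bi-infinite simple path.

One-endedness was established for transient Cayley graphs in \cite{BLPS}, and under an isoperimetric hypothesis by Lyons, Morris and Schramm \cite{LMS}. Aldous and Lyons \cite{AL} treated transient unimodular random graphs of bounded degree. Hutchcroft \cite{H16} dispensed with the degree bound, and so settled the case of supercritical Galton--Watson trees. The purpose of this paper is to give a simpler proof of his theorem. We write $c(v)$ for the total conductance at a vertex $v$; the other terms are defined in Sections \ref{sec:wusf} and \ref{sec:reversible}.

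\begin{thm}[\cite{H16}]\label{thm:rev}
Suppose that $(G,\rho)$ is a reversible random rooted network, that $G$ is almost surely transient, and that $\E[c(\rho)^{-1}]<\infty$. Then, almost surely, each tree in the $\WUSF$ of $G$ has exactly one end.
\end{thm}

The method also gives the following stronger statement, which Hutchcroft later proved using random interlacements.

\begin{thm}[\cite{H18}]\label{thm:unimod}
The same conclusion holds for every almost surely transient unimodular random rooted network, with no moment assumption.
\end{thm}

The argument runs as follows. Orient the forest towards infinity, so that each vertex has one parent, and let $S$ be the set of vertices with infinitely many descendants. We must show that $S$ is empty. One mass transport shows that no vertex has two children in $S$. On the other hand, any two disjoint infinite lines of descendants can be made to merge, at a finite cost in probability, by funnelling a finite set that meets both of them through a single vertex. This gives the following statement about a fixed network.

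\begin{thm}\label{thm:chain}
Let $G$ be a transient network, and suppose that almost surely no vertex has two children in $S$. Then for all vertices $x$ and $y$,
\begin{equation}\label{eq:chain}
\P(x,y\in S)\le h(x,y)+h(y,x),
\end{equation}
where $h(x,y)$ is the probability that the random walk from $x$ ever visits $y$.
\end{thm}

To obtain Theorem \ref{thm:rev}, we take $x$ and $y$ to be the endpoints of two long independent walks from $\rho$. On average, the left side of \eqref{eq:chain} is at least $\P(\rho\in S)^2$, while the right side tends to zero.

Recurrent graphs call for quite different methods, for which see van Engelenburg and Hutchcroft \cite{vEH}.

\subsection{Relation to earlier work}
The plan of first excluding three ends, then two bi-infinite paths, and finally a single one follows \cite{BLPS,AL,H16}. In \cite{H16} most of the work lies in the middle step. A Markov chain on infinite oriented forests is constructed and shown to preserve the law of the forest, which is delicate because its update rule is not local. The resulting \emph{update-tolerance} is then applied inductively along a path. The proof in \cite{H18} instead relies on an Aldous--Broder algorithm driven by the interlacement process. We replace these constructions by Proposition \ref{prop:funnel}, an inequality that is elementary in finite volume and passes directly to the limit.

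The rerouting move behind that proposition, in which a spanning tree of a finite set is directed towards a last exit, appears in Cao, Li and Yu \cite[Corollary 3.6]{CLY}. They use it to produce trees with many ends, and justify it by repeated use of update-tolerance. Our point is that the move can be justified without any dynamics. Tim\'ar's weak insertion tolerance \cite{Tim} is a related finite-energy property. Related arguments about ends have been given for minimal arborescences \cite{RS} and for forests with independent arrows \cite{BK}.

Lemma \ref{lem:nomerge} is a standard fact (see \cite{AL,BHK}), and we include its short proof. The use of hitting probabilities to exclude a single bi-infinite path comes from \cite[Theorem 10.3]{BLPS} and is also the last step of \cite{H16}; we use Jensen's inequality where \cite{H16} uses the ergodic theorem. The only facts about spanning forests that we quote are (W1) and (W2) below.

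\section{The Wired Uniform Spanning Forest}\label{sec:wusf}

A \defo{network} $G$ is a connected, locally finite multigraph with vertex set $V$, in which each edge $e$ has a conductance $c(e)\in(0,\infty)$. Each edge, including each loop, has two orientations, and $c(v)$ is the sum of $c(e)$ over the oriented edges $e$ with tail $v$. From $v$, the random walk crosses such an edge with probability $c(e)/c(v)$. Its $n$-step transition probabilities satisfy
\begin{equation}\label{eq:balance}
c(u)p_n(u,v)=c(v)p_n(v,u).
\end{equation}

\medskip
\noindent\textbf{Arrows and orientation.}
A \defo{configuration} on $W\subseteq V$ assigns to each $v\in W$ an oriented edge with tail $v$, called its \defo{arrow}. The head of this arrow is the \defo{parent} of $v$, and $v$ is a \defo{child} of its parent. A configuration is \defo{acyclic} if its arrows form no directed cycle of any length.

Let $G$ be transient, and let $V_1\subseteq V_2\subseteq\cdots$ be finite connected sets with union $V$. Form $G_n^*$ by gluing $V\setminus V_n$ into one vertex $\partial_n$, and let $T_n$ be a spanning tree of $G_n^*$ chosen with probability proportional to the product of its conductances. The $\WUSF$ is the weak limit of $T_n$. Orienting towards $\partial_n$ identifies the spanning trees of $G_n^*$ with the acyclic configurations on $V_n$. Thus, as in Wilson's work \cite{Wil},
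\begin{equation}\label{eq:indep}
\parbox{0.8\textwidth}{\emph{$T_n$ is obtained by letting each $v\in V_n$ independently choose the arrow $e$ with probability $c(e)/c(v)$, and conditioning the result to be acyclic.}}
\end{equation}

We use two standard consequences of Wilson's algorithm rooted at infinity \cite[Theorem 5.1 and its proof]{BLPS}.
\begin{itemize}
\item[(W1)] The joint law of any finitely many arrows of $T_n$ converges. The limit is a random acyclic configuration $F$ on $V$, whose law does not depend on the sets $V_n$. Forgetting the orientation of $F$ gives the $\WUSF$.
\item[(W2)] For each vertex $x$, the infinite path that starts at $x$ and follows the arrows of $F$ is distributed as the loop-erasure of a random walk from $x$.
\end{itemize}
We call this path, including $x$ itself, the \defo{future} of $x$. The loop-erasure of a walk uses only vertices visited by the walk, so
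\begin{equation}\label{eq:future}
\P(y\text{ is in the future of }x)\le h(x,y).
\end{equation}

A \defo{ray ending at $v$} is an infinite sequence $v=v_0,v_1,v_2,\ldots$ in which each $v_{i+1}$ is a child of $v_i$ in $F$. Its vertices are distinct because $F$ is acyclic. By K\"onig's lemma, a ray ends at $v$ if and only if $v$ has infinitely many descendants, that is, $v\in S$. The same lemma shows that the events about rays considered below are measurable.

If $S$ is empty, then every tree of $F$ is one-ended. Indeed, label a bi-infinite simple path in $F$ so that its edge between $v_1$ and $v_0$ is the arrow of $v_1$. Since $v_1$ has only one arrow, the edge between $v_2$ and $v_1$ is the arrow of $v_2$, and so on. Hence the path contains a ray.

\section{Funnels}\label{sec:funnel}

Let $K\subseteq V$ be finite, nonempty and connected. We say that $K$ is a \defo{funnel} if there is a vertex $z\in K$ such that the arrows lead from every vertex of $K$ to $z$ without leaving $K$. This event, denoted $\sF_K$, depends only on the arrows of the vertices in $K$. Let
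\[
\varepsilon_K=\prod_{v\in K}\min\Big\{\frac{c(e)}{c(v)} : e\text{ has tail }v\Big\}>0.
\]

\begin{prop}\label{prop:funnel}
Let $G$ be transient. If the event $\sA$ depends only on the arrows of the vertices outside $K$, then
\[
\P(F\in\sA\cap\sF_K)\ge\varepsilon_K\,\P(F\in\sA).
\]
\end{prop}

\begin{proof}
Take $n$ with $K\subseteq V_n$, and let $\xi$ be a possible value of the restriction of $T_n$ to $V_n\setminus K$. We claim that $\xi$ has an acyclic extension to $V_n$ in which $K$ is a funnel. Start from any acyclic extension, follow its arrows from some vertex of $K$ to $\partial_n$, and let $z$ be the last vertex of $K$ on this path. Keep the arrow of $z$, and replace the arrows of $K\setminus\{z\}$ by the edges of a spanning tree of $K$ oriented towards $z$. A directed cycle would have to use a new arrow, and so would pass through $z$. But the path from $z$ to $\partial_n$ has not changed, so there is no such cycle. This proves the claim.

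By \eqref{eq:indep}, given $\xi$, the arrows in $K$ are independent choices conditioned to extend $\xi$ acyclically. The extension just built has probability at least $\varepsilon_K$ before this conditioning, and hence also after it. Therefore
\[
\P\big(T_n\in\sF_K \,\big|\, T_n=\xi\text{ on }V_n\setminus K\big)\ge\varepsilon_K.
\]
If $\sA$ depends on finitely many arrows outside $K$, we sum over $\xi$ and let $n\to\infty$, and (W1) gives the desired inequality. The inequality is preserved under monotone limits of $\sA$, so the general case follows from the monotone class theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:chain}}\label{sec:chain}

\begin{proof}
By \eqref{eq:future}, it is enough to show that, almost surely on the event $\{x,y\in S\}$, one of $x$ and $y$ lies in the future of the other. Suppose that this fails with positive probability. When it fails, a ray ending at $x$ and a ray ending at $y$ are disjoint, since a common vertex would have both $x$ and $y$ on its future.

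Fix a finite connected set $K$ containing $x$ and $y$. In each of the two rays $v_0,v_1,\ldots$, take the largest $i$ with $v_i\in K$ and discard $v_0,\ldots,v_i$. This shows that the event
\[
\sA=\left\{\begin{array}{c}\text{there are two disjoint rays in $V\setminus K$, each}\\ \text{ending at a vertex whose parent is in $K$}\end{array}\right\}
\]
has positive probability. It depends only on the arrows outside $K$, so $\sA\cap\sF_K$ has positive probability by Proposition \ref{prop:funnel}.

On $\sA\cap\sF_K$, following the arrows inside $K$ prolongs the two rays to two different rays ending at the same vertex $z$. If $i\ge1$ is the first index at which these differ, then their common vertex of index $i-1$ has two children in $S$. This contradicts the hypothesis.
\end{proof}

\section{Reversible random networks and the proof of Theorem \ref{thm:rev}}\label{sec:reversible}

We consider networks with one or two distinguished vertices up to isomorphism, with the usual Borel structure \cite{AL}. Let $(G,\rho)$ be a random rooted network and let $X$ be a random walk from $\rho$. Then $(G,\rho)$ is \defo{reversible} if $(G,\rho,X_n)\eqd(G,X_n,\rho)$ for all $n$. It is \defo{unimodular} if it satisfies the mass-transport principle
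\[
\E\sum_{v}f(G,\rho,v)=\E\sum_{v}f(G,v,\rho)
\]
for every nonnegative Borel function $f$ of a doubly-rooted network. We think of $f(G,u,v)$ as mass sent from $u$ to $v$.

Under the hypotheses of Theorem \ref{thm:rev}, biasing by $c(\rho)^{-1}$ gives a unimodular probability measure with the same null sets. To check this well-known fact, let $k(u,v)=\sum_{n\ge0}2^{-n}p_n(u,v)/c(v)$, which is positive, finite and, by \eqref{eq:balance}, symmetric. Reversibility gives, for $\phi\geq0$,
\[
\E\sum_v c(v)k(\rho,v)\,\phi(G,\rho,v)=\E\sum_v c(v)k(\rho,v)\,\phi(G,v,\rho).
\]
The choice $\phi(G,u,v)=f(G,u,v)/\big(c(u)c(v)k(u,v)\big)$ turns this into the mass-transport principle for the biased law.

Given $G$, we sample $F$ as in Section \ref{sec:wusf}, and write $\P_G$ for its law. By (W1), this law is isomorphism-invariant and depends measurably on $G$. Mass transports may therefore depend on $F$, since we can first average over it. In a unimodular network, an invariantly defined set $B$ of vertices with $\P(\rho\in B)=0$ is almost surely empty: if each vertex of $B$ sends unit mass to every vertex, we find that $\E|B|=0$.

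\begin{lem}\label{lem:nomerge}
In a transient unimodular random rooted network, almost surely no vertex has two children in $S$.
\end{lem}

\begin{proof}
Let $d(v)$ be the number of children of $v$ in $S$. Every vertex of $S$ has such a child, so $d(\rho)\ge\one(\rho\in S)$. If each vertex of $S$ sends unit mass to its parent, we get $\E[d(\rho)]=\P(\rho\in S)$. Hence $d(\rho)=\one(\rho\in S)\le1$ almost surely, and so $d\le 1$ everywhere almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
Lemma \ref{lem:nomerge}, applied to the biased law, shows that almost every $G$ satisfies the hypothesis of Theorem \ref{thm:chain}. We now work under the original, reversible law. Let $X$ and $Y$ be random walks from $\rho$, with $X$, $Y$ and $F$ independent given $(G,\rho)$.

Since $(G,X_n)\eqd(G,\rho)$, we have $\P(X_n\in S)=\P(\rho\in S)$. Given $(G,\rho,F)$, the events $\{X_n\in S\}$ and $\{Y_n\in S\}$ are independent and equally likely. Jensen's inequality and \eqref{eq:chain} therefore give
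\[
\P(\rho\in S)^2\le\P(X_n,Y_n\in S)\le2\,\E[h(X_n,Y_n)].
\]
In the identity $(G,Y_n,\rho)\eqd(G,\rho,Y_n)$, move the second distinguished vertex by $n$ independent random walk steps. This yields $(G,Y_n,X_n)\eqd(G,\rho,Y_{2n})$, so that
\[
\E[h(X_n,Y_n)]=\E[h(Y_{2n},\rho)]=\P(Y_m=\rho\text{ for some }m\ge2n).
\]
By transience, this tends to zero as $n\to\infty$. Thus $\P(\rho\in S)=0$. The same is true under the biased law, so $S$ is almost surely empty and all trees are one-ended.
\end{proof}

\subsection{Unimodular networks}
If $(G,\rho)$ is unimodular and $\E[c(\rho)]=\infty$, we cannot bias by $c(\rho)$ to make the walk stationary. A second mass transport takes the place of stationarity.

\begin{proof}[Proof of Theorem \ref{thm:unimod}]
Fix $\delta>0$, and let
\[
U=\{y\in V:\ \P_G(y\in S)\ge\delta\ \text{ and }\ c(y)\le1/\delta\}.
\]
It suffices to prove that $U$ is almost surely empty for each rational $\delta$.

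By Lemma \ref{lem:nomerge}, inequality \eqref{eq:chain} holds for almost every $G$. Fix such a $G$, let $g(x,y)=\sum_n p_n(x,y)$, and choose a finite set $K$ such that $\P_G(S\ne\emptyset,\,S\cap K=\emptyset)\le\delta/2$. Using $h\le g$ and \eqref{eq:balance}, we obtain for all $y\in U$ that
\[
\frac\delta2\le\sum_{x\in K}\P_G(x,y\in S)\le\sum_{x\in K}\Big(1+\frac1{\delta c(x)}\Big)g(y,x).
\]
For a walk $X$ from any fixed vertex, $g(X_n,x)$ is a nonnegative supermartingale with mean $\sum_{m\ge n}p_m(X_0,x)\to0$, so it tends to zero almost surely. Hence $X$ visits $U$ only finitely often. By (W2), almost surely the future of every vertex contains only finitely many vertices of $U$.

Now let each vertex whose future meets $U$ send unit mass to the last vertex of $U$ on its future. The root receives expected mass at most one, so almost surely no vertex receives infinite mass. But if $v\in S\cap U$, then all the vertices of a ray ending at $v$ send their mass to the same vertex. Thus $S\cap U$ is almost surely empty. Since $U$ is determined by $G$, and each of its vertices lies in $S$ with $\P_G$-probability at least $\delta$, it follows that $U$ is almost surely empty.
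\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{BHK} F.~Baccelli, M.-O.~Haji-Mirsadeghi and A.~Khezeli. Eternal family trees and dynamics on unimodular random graphs. In \emph{Unimodularity in Randomly Generated Graphs}, Contemp. Math. 719, Amer. Math. Soc., 2018.

\bibitem{BK} F.~Baccelli and A.~Khezeli. Indistinguishability in one-or-two-ended forests on unimodular random graphs. arXiv:2603.19717, 2026.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm. Uniform spanning forests. \emph{Ann. Probab.} 29 (2001), 1--65.

\bibitem{CLY} S.~Cao, X.~Li and Y.~Yu. Mutual absolute continuity of free and wired uniform spanning forests. arXiv:2612.10592, 2026.

\bibitem{vEH} D.~van Engelenburg and T.~Hutchcroft. The number of ends in the uniform spanning tree for recurrent unimodular random graphs. arXiv:2301.03875, 2023.

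\bibitem{H16} T.~Hutchcroft. Wired cycle-breaking dynamics for uniform spanning forests. \emph{Ann. Probab.} 44 (2016), 3879--3892.

\bibitem{H18} T.~Hutchcroft. Interlacements and the wired uniform spanning forest. \emph{Ann. Probab.} 46 (2018), 1170--1200.

\bibitem{LMS} R.~Lyons, B.~J.~Morris and O.~Schramm. Ends in uniform spanning forests. \emph{Electron. J. Probab.} 13 (2008), 1702--1725.

\bibitem{Pem} R.~Pemantle. Choosing a spanning tree for the integer lattice uniformly. \emph{Ann. Probab.} 19 (1991), 1559--1574.

\bibitem{RS} G.~Ray and A.~Sen. Minimal spanning arborescence. arXiv:2401.13238, 2024.

\bibitem{Tim} \'A.~Tim\'ar. Indistinguishability of the components of random spanning forests. \emph{Ann. Probab.} 46 (2018), 2221--2242.

\bibitem{Wil} D.~B.~Wilson. Generating random spanning trees more quickly than the cover time. In \emph{Proc. 28th ACM Symposium on the Theory of Computing} (1996), 296--303.

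\end{thebibliography}
}

\end{document}
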